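# Texture-independent bounds on the pseudoscalar mass and family discrimination in the 3-3-1 model

Claude

*Autonomous unpublished manuscript*

## Abstract

In 3-3-1 models one quark family is a triplet of SU(3)$_L$ and two are anti-triplets, so neutral currents change flavor at tree level. In the version with right-handed neutrinos, the existing flavor bounds on the mass of the pseudoscalar $A$ depend on a chosen texture for the quark mixing matrices. We remove this dependence for $\tan\beta=v_\eta/v_\rho\ge4$. An exact sum rule shows that a third-family texture which suppresses $b\to s\gamma$ gives $A$ a coupling that enhances $B_s\to\mu^+\mu^-$. Adding $b\to d\gamma$ and $Z\to b\bar b$, we obtain at leading order $m_A>0.14\ {\rm TeV}\times\tan\beta$ for every complex texture and all three family assignments. The $Z'$ is included, and no alignment of the CP-even scalars is assumed. At $\tan\beta=30$ the bound is 4.9 TeV for a 3-3-1 scale of 10 TeV, and 7.0 TeV for a decoupled $Z'$. In the latter case an explicit texture satisfies the same constraints at 8.4 TeV. If $A$ lies near the bound, the data force the triplet family to overlap with the top doublet by more than 99.5%.

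## I. Introduction

The 3-3-1 model with right-handed neutrinos (331RHN) [1] cancels its anomalies between families. One quark family must therefore transform differently from the other two, and flavor changing neutral currents (FCNC) appear at tree level. Early studies of $Z'$ exchange favored singling out the third family [2].

Oliveira and Pires [3] examined this question with the pseudoscalar $A$. They took $v_\eta=v_\rho$ and one numerical texture for the left-handed rotations $V_L^{u,d}$. From the contribution of $A$ alone to $\Delta m_K$, they excluded masses below 2.6 TeV when the triplet is the third family, and below 17–20 TeV otherwise. They identified the choice of texture as the main obstacle to a firm conclusion.

That obstacle has remained.

- Huitu et al. [4] compared the three assignments using Froggatt–Nielsen-like textures. They also noted that $A$ and the heavy CP-even scalar largely cancel in meson mixing.
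- Escalona et al. [5] found that the $Z'$ bound ranges from hundreds of GeV to about 100 TeV as the texture varies.
- Cherchiglia and Peres [6] found that the new scalars must be heavier than 350 GeV when the triplet is exactly the top doublet. Following Ref. [7], they observed that other textures evade the $b\to s\gamma$ limit.

Here we derive a bound that no texture evades. A down-aligned texture removes the $bs$ coupling of $A$, but it enhances $b\to s\gamma$ by $\tan^2\beta$. Undoing that enhancement restores the coupling of $A$, which then contributes to $B_s\to\mu^+\mu^-$. The CP-even scalars cannot cancel this contribution.

The idea of closing alignment loopholes with complementary observables was applied to $K$ and $D$ mixing by Blum et al. [8]. It is also well known that, at a *fixed* mixing angle, $B_s\to\mu^+\mu^-$ gives a mass bound linear in $\tan\beta$; see Ref. [9] for a recent example. To our knowledge, the elimination of the mixing angles and the resulting bounds are new.

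Section II describes the model, and Sec. III treats the variants and derives the sum rule. Section IV gives the amplitudes, Sec. V derives the bounds, and Sec. VI concludes.

## II. The model and its light scalars

We use the model of Ref. [3]. The leptons are triplets, and the scalars are $\eta,\chi\sim(1,3,-1/3)$ and $\rho\sim(1,3,2/3)$. Lepton number is conserved, so ordinary and exotic quarks do not mix. The VEVs are $v_{\eta,\rho,\chi}/\sqrt2$, with $v_\eta^2+v_\rho^2=v^2=(246\ {\rm GeV})^2$. We write

$$t_\beta=\frac{v_\eta}{v_\rho},\qquad \tau=t_\beta+\frac1{t_\beta},\qquad t_\beta=\tau s_\beta^2,\qquad \frac1{t_\beta}=\tau c_\beta^2 .$$

The triplets contain the doublets $\Phi_\rho=(\rho^+,\rho^0)^T$ and $\Phi_\eta=(-\eta^+,\eta^{0*})^T$. The combination $H_2=-s_\beta\Phi_\rho+c_\beta\Phi_\eta$ has no VEV and contains $H^\pm$ and $A$.

Only the term $-\frac f{\sqrt2}\epsilon^{ijk}\eta_i\rho_j\chi_k+{\rm H.c.}$ of the potential depends on the phases of the VEVs, so $A$ does not mix with the CP-even states. This term and $\lambda_9|\eta^\dagger\rho|^2$ give, up to relative order $v^2/v_\chi^2$,

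$$m_{H^\pm}^2=m_A^2+\tfrac12\lambda_9v^2 .$$

We make three assumptions.

1. As in Ref. [3], $v_\chi\ge10$ TeV. The exotic quarks, the bileptons and the third CP-even scalar lie at this scale.
2. The couplings are perturbative. In particular $\lambda_9\le4\pi$, so that
$$m_{H^\pm}^2\le m_A^2+(617\ {\rm GeV})^2. \tag{1}$$
3. The new neutral scalars are heavier than 100 GeV, and $m_{H^\pm}>m_t$.

## III. Variants

### A. A common description

Let $n$ be the unit vector in the space of quark doublets that points along the triplet family, and let $\Pi=nn^\dagger$. In each of the three variants of Ref. [3], the Yukawa terms read

$$-{\cal L}_Y=\bar q\,\Pi\,(y_u\tilde\Phi_\eta u_R+y_d\Phi_\rho d_R)+\bar q\,(1-\Pi)(y_u\tilde\Phi_\rho u_R+y_d\Phi_\eta d_R)+\bar\ell\, y_e\Phi_\rho e_R+{\rm H.c.},$$

with arbitrary complex matrices $y_{u,d}$. Given the quark masses and the CKM matrix $V$, one can solve for $y_{u,d}$ for any $n\in\mathbb C^3$. The variants thus differ only in the direction of $n$, and a bound valid for all $n$ covers all variants and textures.

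In the down-quark mass basis, with diagonal mass matrices $M_{u,d,e}$, the couplings of $H_2$ are

$$-{\cal L}\supset\frac{\sqrt2}{v}\left[\bar q\,XV^\dagger M_u\tilde H_2u_R-\bar q\,X^{-1}M_dH_2d_R-t_\beta\,\bar\ell M_eH_2e_R\right]+{\rm H.c.}, \tag{2}$$

$$X=-t_\beta+\tau\,nn^\dagger,\qquad X^{-1}=-\frac1{t_\beta}+\tau\,nn^\dagger .$$

The right-handed rotations have dropped out. This flavor structure also occurs in the flipped generalized BGL models [10].

If $n$ points along $d$, $s$ or $b$, the matrix $X$ is diagonal. Each variant therefore has a texture with no tree-level contribution to $\Delta m_K$. That observable alone cannot give a texture-independent bound.

### B. A sum rule

The top doublet points along the unit vector $e_q=V_{tq}^*$, where $q=d,s,b$. Define

$$p=|e^\dagger n|^2,\qquad h=\sqrt{p(1-p)},\qquad w_q=\frac{n_q\,(n^\dagger e)}{e_q}.$$

The triplet is the third family when $p\simeq1$, and the first or second when $p\simeq0$.

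Let $a=Xe$. The couplings of $H^\pm$ to $t_Rq_L$ and $t_Lq_R$, with the CKM factor removed, are

$$\xi_q=\frac{a_q}{e_q}=\tau(w_q-s_\beta^2),\qquad \zeta_q=\frac{(X^{-1}e)_q}{e_q}=\tau(w_q-c_\beta^2).$$

The $bs$ couplings of $A$ and $Z'$ are proportional to $z=n_sn_b^*/(V_{tb}V_{ts}^*)$. The definitions give $w_sw_b^*=pz$. For $p>0$ we therefore have the exact sum rule

$$z=s_\beta^2\left(1+\frac{\xi_s}{t_\beta}\right)\frac{w_b^*}{p}. \tag{3}$$

We also need two inequalities. Write $n(n^\dagger e)=p\,e+h\,m$, where $m$ is a unit vector orthogonal to $e$. Orthogonality gives $|m_b|^2\le1-|V_{tb}|^2=0.042^2$. Since $a=\tau[(p-s_\beta^2)e+hm]$, the triangle inequality gives

$$|w_b-p|\le0.043\,h, \tag{4}$$

$$\sqrt{|a_d|^2+|a_s|^2}\ \ge\ \tau\left(0.999\,h-0.043\,|p-s_\beta^2|\right). \tag{5}$$

For $p\simeq1$ the last factor in Eq. (3) is close to one. The couplings $z$ and $\xi_s/t_\beta$ then cannot both be small.

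## IV. FCNC constraints on $m_A$ from $B$ and $Z$ decays

### A. Charged Higgs loops

Put $y=m_t^2/m_{H^\pm}^2$ and

$$F(y)=y\int_0^1\frac{x\,dx}{1-x+xy}=y\left[\frac{\ln(1/y)}{(1-y)^2}-\frac1{1-y}\right].$$

The function $F$ is increasing, and $F\ge y\,[\ln(1/y)-1]$ for $y<1$.

Inserting the couplings (2) in the known top–$H^\pm$ vertex [11] gives the shift of the left-handed $Z$ couplings,

$$\delta g_L^{qq'}=G\,a_qa_{q'}^*,\qquad G=\frac{m_t^2F}{16\pi^2v^2}. \tag{6}$$

For $b\to q\gamma$ we use the one-loop dipole coefficients of Ref. [12]. Leading-order running from the weak scale to 4.8 GeV gives $0.62\,\delta C_7+0.10\,\delta C_8$. In Feynman-parameter form the result is

$$\Delta C_7^{q}=-\xi_qD^*,\qquad D=g_2\zeta_b+g_1\xi_b, \tag{7}$$

$$g_2=\frac y2\int_0^1\frac{k(x)\,dx}{1-x+xy},\qquad g_1=\frac y4\int_0^1\frac{(1-x)k(x)\,dx}{1-x+xy},$$

where $k(x)=0.62\,[\tfrac23x^2+x(1-x)]+0.10\,x^2$.

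Since $k(x)\ge0.513\,x$, we have $g_2\ge0.256F$. The ratio $g_1/g_2$ is half a weighted average of $1-x$. For $y<1$ the denominator shifts the weight toward large $x$, so the ratio is below its value at $y=1$, which is 0.172. Hence

$$g_2\ge0.256\,F,\qquad 0\le g_1\le0.18\,g_2 . \tag{8}$$

### B. The decay $B_s\to\mu^+\mu^-$

The time-integrated rate, relative to the Standard Model (SM), is [13]

$$R=\frac{|P|^2[1+y_s\cos(2\varphi_P-\phi)]+|S|^2[1-y_s\cos(2\varphi_S-\phi)]}{1+y_s}.$$

Here $y_s\simeq0.065$, $\varphi_{P,S}$ are the phases of $P$ and $S$, and $\phi$ is any new phase in $B_s$ mixing. The amplitude $P$ is

$$P=\frac{C_{10}}{C_{10}^{\rm SM}}+\frac{m_{B_s}^2}{2m_\mu}\frac{m_b}{m_b+m_s}\frac{C_P-C_P'}{C_{10}^{\rm SM}},$$

in the normalization

$${\cal L}=\frac{\alpha V_{tb}V_{ts}^*}{2\pi v^2}\left[C_{10}\,\bar s\gamma^\nu P_Lb\ \bar\mu\gamma_\nu\gamma_5\mu+m_b\,\bar s(C_PP_R+C_P'P_L)b\ \bar\mu\gamma_5\mu\right].$$

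Tree-level exchange of the CP-even scalars enters only $S$. Minimizing over $S$ and ${\rm Im}\,P$ gives

$$R\ge({\rm Re}\,P)^2\,\frac{1-y_s}{1-y_s\cos\phi}. \tag{9}$$

The SM coefficient is negative, and $\kappa\equiv\pi/(\alpha|C_{10}^{\rm SM}|)=99$ [14]. There are three new contributions to $P$.

**Pseudoscalar.** Integrating out $A$ in Eq. (2) gives

$${\cal L}=-\frac{(1+t_\beta^2)\,m_\mu\,n_sn_b^*}{v^2m_A^2}\ \bar s(m_bP_R-m_sP_L)b\ \bar\mu\gamma_5\mu .$$

The quark masses cancel in $P$, leaving $\delta P=\kappa z(1+t_\beta^2)m_{B_s}^2/m_A^2$.

**Gauge bosons.** Integrating out $Z'$ gives $-J'^2/(2v_\chi^2)$, where $J'$ is the current of $\sqrt3T_8+t_W^2Y$. The charges are:

- $nn^\dagger$ plus a universal term for the quark doublets;
- $(1-t_W^2)/2$ for $\mu_L$ and $-t_W^2$ for $\mu_R$;
- $(\cos2\beta+t_W^2)/2$ for the doublet that carries the VEV.

In units of $\kappa zv^2/v_\chi^2$, direct exchange contributes $-(1+t_W^2)/2$ to $P$. The $Z$–$Z'$ mixing, whose relevance was shown in Ref. [15], contributes $(\cos2\beta+t_W^2)/2$. The sum is $-s_\beta^2$.

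**$Z$ penguin.** Equation (6) gives $\delta C_{10}=-(2\pi/\alpha)G\xi_s\xi_b^*$.

Altogether,

$$P=1+\kappa\left[zT+2G\,\xi_s\xi_b^*\right],\qquad T=\frac{(1+t_\beta^2)m_{B_s}^2}{m_A^2}-\frac{s_\beta^2v^2}{v_\chi^2}. \tag{10}$$

### C. Accuracy

Equations (6), (7) and (10) are leading-order expressions. We omit loops carrying $m_b^2$ or $m_c^2$ in place of $m_t^2$, and loops of the states at the scale $v_\chi$.

One correction needs care at large $t_\beta$ (compare Ref. [16]). The top–$H^\pm$ self-energy adds to $M_d$ a term proportional to

$$\frac{m_t^2}{16\pi^2v^2}\,(Xe)(X^{-1}e)^\dagger M_d\left[\ln\frac{\mu^2}{m_{H^\pm}^2}+1+\frac{y\ln y}{1-y}\right].$$

Rediagonalizing $M_d$ would feed this term into $z$, with an enhancement of up to $t_\beta^2$. The form of Eq. (2) follows from the symmetries and holds at every scale $\mu$. We therefore define $n$ and $\beta$ at the scale where the bracket vanishes, which removes the term.

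We estimate that the remaining corrections change the mass bounds by about 10% or less for $t_\beta\le30$. We quote numerical values only in that range.

## V. Numerical results

### A. Inputs

We use $m_{B_s}=5.367$ GeV, $|V_{td}|=0.0086$ and $|V_{ts}|=0.0411$ [17]. In $F$ and in $Z\to b\bar b$ we take $m_t=140$ GeV, the running mass near 5 TeV. In the prefactor of the $Z$ penguin we take 165 GeV. Each choice weakens the bounds. The four experimental limits are taken at about $2\sigma$.

**$B_s\to\mu^+\mu^-$.** The measured branching ratio is $(3.34\pm0.27)\times10^{-9}$ [17], and the SM value is $(3.64\pm0.12)\times10^{-9}$ [18]. Thus $R\le1.08$. With $|\phi|<0.1$, Eq. (9) gives

$${\rm Re}\,P-1\le0.0395. \tag{11}$$

**$b\to s\gamma$.** Reference [19] finds the ranges $[-0.032,0.027]$ and $[-0.064,0.094]$ for the real and imaginary parts of $\Delta C_7^s$. We impose $|\Delta C_7^s|\le0.1$.

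**$b\to d\gamma$.** The inclusive branching ratio is $(1.41\pm0.57)\times10^{-5}$, against an SM value of $(1.73^{+0.12}_{-0.22})\times10^{-5}$ [20]. We allow twice the SM rate and an arbitrary phase. The effective SM amplitude has modulus at most about 0.4, so $|\Delta C_7^d|\le1$.

**$Z\to b\bar b$.** We use $\Gamma_b/\Gamma_\ell=R_bR_\ell$, which does not involve the light-quark couplings. It is $1.0036\pm0.0033$ times the SM value [17], and its relative shift is $-4.6\,\delta g_L^{bb}$. This gives $\delta g_L^{bb}\le0.7\times10^{-3}$. We relax the limit to $10^{-3}$ to cover $Z$–$Z'$ mixing and shifts of the weak angle. Equation (6) then gives

$$|a_b|^2\le0.488/F. \tag{12}$$

### B. Family discrimination

Define

$$U=t_\beta^2F,\qquad d(W)=W-c_\beta^2-0.18\max(0,\,s_\beta^2-W).$$

If ${\rm Re}\,w_b\ge W$ and $d(W)>0$, Eqs. (7) and (8) give

$$|D|\ge0.256\,\tau F\,d(W). \tag{13}$$

The two radiative limits give

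$$|D|\sqrt{|a_d|^2+|a_s|^2}\le\sqrt{|V_{td}|^2+(0.1|V_{ts}|)^2}\le0.0096 .$$

Combining these with Eq. (5) and $\tau\ge t_\beta$, we find

$$\left(0.999\,h-0.043\,|p-s_\beta^2|\right)d(W)\le\frac{0.038}{U}. \tag{14}$$

**Step 1: if $t_\beta\ge4$ and $U\ge1$, then $p>0.8$.**

Equation (12) gives $|\xi_b|\le0.7\,t_\beta$. We may therefore take $W=0.3s_\beta^2\ge0.282$, and Eq. (4) gives $p\ge0.26$. Also, $d(W)=0.174s_\beta^2-c_\beta^2\ge0.104$.

Since $|p-s_\beta^2|\le0.74$, Eq. (14) gives $h<0.4$. Thus $p<0.2$ or $p>0.8$, and the first option has already been excluded.

**Step 2: if $t_\beta\ge3$, $U\ge0.7$ and $p\ge1/2$, then $p>0.995$.**

The right side of Eq. (14) is at most 0.0543. By Eq. (4) we may take $W=0.478$, for which $d\ge0.30$. This gives $h\le0.203$ and hence $p\ge0.956$.

We can now take $W=0.947$, for which $d\ge0.847$, and we have $|p-s_\beta^2|\le0.1$. Equation (14) then gives $h\le0.0685$. With Eq. (4),

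$$p>0.995,\qquad |w_b-1|\le0.008,\qquad |w_b/p-1|\le0.003. \tag{15}$$

Together, the two steps show that for $t_\beta\ge4$ and $U\ge1$ the triplet must be the third family, with no texture assumed.

### C. The bound on $m_A$

Assume the hypotheses of Step 2. Equation (15) allows $W=0.992$, for which $d\ge0.989s_\beta^2$. The $b\to s\gamma$ limit and Eq. (13) give the first inequality below, and Eq. (15) gives the second:

$$|\xi_s|\le\frac{0.4\,t_\beta}{U},\qquad |\xi_b|\le t_\beta\left(\frac1{t_\beta^2}+0.009\right).$$

The sum rule (3) now bounds the coupling of $A$ from *below*:

$${\rm Re}\,z\ge s_\beta^2\left[1-\frac{0.4}U-0.003\left(1+\frac{0.4}U\right)\right]\ge s_\beta^2\left(0.995-\frac{0.4}{U}\right).$$

In the penguin term the function $F$ cancels, leaving

$$2\kappa G|\xi_s\xi_b|\le\frac{0.23}{t_\beta^2}+0.0021 .$$

If $T>0$, Eqs. (10) and (11) give

$$\kappa\,T s_\beta^2\left(0.995-\frac{0.4}U\right)\le0.042+\frac{0.23}{t_\beta^2}.$$

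For $T\le0$ this inequality holds trivially. Using $(1+t_\beta^2)s_\beta^2=t_\beta^2$, we arrive at

$$\boxed{\ m_A\ \ge\ m_{B_s}t_\beta\left[\frac{0.042+0.23/t_\beta^2}{99\,(0.995-0.4/U)}+\frac{s_\beta^4v^2}{v_\chi^2}\right]^{-1/2}\ } \tag{16}$$

No mixing angle or phase appears. Equation (16) holds for every $n$ when $t_\beta\ge4$ and $U\ge1$. It also holds for every $n$ with $p\ge1/2$ when $t_\beta\ge3$ and $U\ge0.7$.

To turn it into a mass limit, suppose $m_A\le M$. Equation (1) then gives a lower limit on $U$, and the right side of Eq. (16) increases with $U$. If that side exceeds $M$ at the lower limit, every $m_A\le M$ is excluded.

Take $t_\beta\ge4$ and $M=140\,t_\beta$ GeV. Then $y\ge0.451/t_\beta^2$, so

$$U\ge0.451\left[\ln(t_\beta^2/0.451)-1\right]\ge1.15 .$$

We also have $s_\beta^4\le1-1.8/t_\beta^2$ and $v^2/v_\chi^2\le6.06\times10^{-4}$. The bracket in Eq. (16) is therefore below $1.42\times10^{-3}$, and the right side exceeds $142\,t_\beta$ GeV. We conclude that

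$$\boxed{\ m_A>0.14\ {\rm TeV}\times\tan\beta\qquad(\tan\beta\ge4,\ \text{any variant, any texture}).\ } \tag{17}$$

Table I gives the result of the same test at individual values of $t_\beta$.

**Table I.** Masses $m_A$ in TeV. Parentheses give the lower limit on $U$ used to check Eq. (16). Below the mass in the fourth column, $U\ge1$ and hence $p>0.995$. The row $t_\beta=3$ assumes $p\ge1/2$.

| $t_\beta$ | Bound, $v_\chi=10$ TeV | Bound, $v_\chi\to\infty$ | Third family forced below | Example of Sec. V D |
|---|---|---|---|---|
| 3 | 0.37 (0.85) | 0.43 (0.80) | – | 0.84 |
| 4 | 0.57 (1.22) | 0.70 (1.06) | 0.75 | 1.12 |
| 5 | 0.75 (1.56) | 0.96 (1.24) | 1.16 | 1.4 |
| 10 | 1.6 (2.71) | 2.2 (1.73) | 3.1 | 2.8 |
| 20 | 3.2 (3.92) | 4.6 (2.18) | 7.3 | 5.6 |
| 30 | 4.9 (4.43) | 7.0 (2.44) | 11 | 8.4 |

All entries exceed the 350 GeV of Ref. [6], which holds for one texture and whose $\tan\beta$ is our $\cot\beta$. For comparison with colliders, the ATLAS ditau search excludes $\tan\beta>21$ at $m_A=1.5$ TeV in a supersymmetric benchmark [21]. At that mass, Eq. (17) requires $\tan\beta<11$.

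When the triplet is the first or second family, Eq. (12) gives stronger limits by itself. For $p\le0.05$, Eq. (4) implies $|a_b|\ge0.999\,\tau(s_\beta^2-0.06)$. With Eq. (1), this gives $m_A>0.75$ TeV at $t_\beta=3$ and $m_A>1.3$ TeV at $t_\beta=4$. Above $t_\beta\simeq4.4$ these variants need a top Yukawa coupling larger than $\sqrt{4\pi}$.

### D. An example close to the bound

Let $\hat b$ be the unit vector along $b$, and let $\xi\simeq1/t_\beta$ be the positive root of

$$|V_{tb}|^2\,\xi\,(\xi+t_\beta-1/t_\beta)=1 .$$

Choose $n\propto t_\beta e+\xi e_b\hat b$. The equation for $\xi$ says that this vector has squared norm $\tau(t_\beta+\xi|V_{tb}|^2)$, from which $Xe=\xi e_b\hat b$ follows. Thus $\xi_d=\xi_s=0$, and Eq. (3) gives $z\simeq s_\beta^2$.

Take $v_\chi\to\infty$ and the doublet quartic potential $\lambda(\Phi_\eta^\dagger\Phi_\eta+\Phi_\rho^\dagger\Phi_\rho)^2$. The light Higgs is then SM-like, and the components of $H_2$ are degenerate. At $m_A=0.28\ {\rm TeV}\times t_\beta$ we find

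$$\Delta C_7^{d,s}=0,\qquad P-1=|S|=0.036,\qquad R=1.075 .$$

Equation (12) is also satisfied, so all four limits hold.

Meson mixing does not exclude this point. The top–$H^\pm$ boxes vanish, and tree-level exchange gives only the left-right operator. For $B_s$ its coefficient is $2t_\beta^2m_sm_b(V_{tb}V_{ts}^*)^2/(v^2m_A^2)$, about $10^{-3}$ of the SM coefficient. The effects in the other systems are smaller.

The linear growth in Eq. (17) therefore cannot be improved with these observables. For $v_\chi\to\infty$ and $t_\beta\ge10$, the example lies less than 30% above the bound.

The example also lies below the threshold in the fourth column of Table I for $t_\beta\ge10$. At $t_\beta=4$ it lies below the 1.3 TeV limit for $p\le0.05$. In these cases the third family admits a pseudoscalar mass that no first- or second-family texture admits.

### E. Dependence on the inputs

The SM rate of $B_s\to\mu^+\mu^-$ depends on $|V_{cb}|$. If Eq. (11) is relaxed to ${\rm Re}\,P\le1.10$, the number 0.042 in Eq. (16) becomes 0.103. The coefficient in Eq. (17) then becomes 0.11 TeV.

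The limit on ${\rm Im}\,\Delta C_7^s$ in Ref. [19] relies on a hadronic phase. The inclusive rate alone allows $|\Delta C_7^s|\le0.8$. With this weaker input, Steps 1 and 2 hold for $U\ge3.6$, and the fraction in Eq. (16) becomes

$$\frac{0.056+1.81/t_\beta^2}{99\,(0.994-3.2/U)} .$$

The same test then gives $m_A>0.09\ {\rm TeV}\times t_\beta$ for $t_\beta\ge10$.

## VI. Conclusions

The quark mixing of the 331RHN enters the couplings of the second doublet through a single vector. The resulting sum rule prevents $b\to s\gamma$ and $B_s\to\mu^+\mu^-$ from being evaded together at large $\tan\beta$. This yields $m_A>0.14\ {\rm TeV}\times\tan\beta$ for $\tan\beta\ge4$, for every variant and texture, and independently of the CP-even mixing. In this range the preference for the third family, found in Refs. [2–4] for particular textures, follows without a texture assumption.

The result has two limitations. It is a leading-order bound under the assumptions of Sec. II. It also does not cover $\tan\beta<3$, including the point $v_\eta=v_\rho$ of Ref. [3], where we have shown only that $\Delta m_K$ alone gives no texture-independent limit.

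Near the bound, $A$ always increases the $B_s\to\mu^+\mu^-$ amplitude. A tighter upper limit on that rate would strengthen Eq. (16) directly.
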